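\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SOt}{\widetilde{\operatorname{SO}}}
\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\GPin}{\operatorname{GPin}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\st}{\;:\;}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of multiplicity one for GSpin groups]
{A Short Proof of the Multiplicity One Theorem\\ for General Spin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
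Emory and Takeda proved that restriction from $\GSpin(n)$ to $\GSpin(n-1)$,
and from $\GPin(n)$ to $\GPin(n-1)$, is multiplicity free over a $p$-adic
field. We give a short proof. Like theirs, it starts from Waldspurger's theorem
on distributions for special orthogonal groups, but it replaces the study of
semisimple conjugacy classes and their centralizers by one property of the
scalar part in the Clifford algebra.

Their formulas for the contragredient come out as a corollary. By a theorem of
Mezer, the proof also works over local fields of odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $H\subseteq G$ be reductive groups over a nonarchimedean local field $F$. A
basic problem about restriction from $G$ to $H$ is to decide whether
\[
\dim_\C\Hom_H(\pi,\,\tau)\leq 1
\]
for all irreducible admissible representations $\pi$ of $G$ and $\tau$ of $H$.
In characteristic zero this was established for general linear, unitary and
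orthogonal groups by Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS},
and for special orthogonal groups by Waldspurger \cite{Wal12}. Mezer
\cite{Mezer} extended the unitary and (special) orthogonal cases to odd
characteristic. The general Spin and Pin groups were treated in characteristic
zero by Emory and Takeda \cite{ET}, whose method was adapted to Archimedean
fields by Emory, Kim and Maiti \cite{EKM}.

Our aim is to give a simpler proof of the theorem of Emory and Takeda. Assume
that the characteristic of $F$ is not $2$. Let $(V,q)$ be a nondegenerate
quadratic space over $F$ of dimension $n\geq 1$, and let $W\subseteq V$ be a
nondegenerate hyperplane. The groups $\GPin(V)$ and $\GSpin(V)$ are central
extensions of $\OO(V)$ and $\SO(V)$ by $F^\times$; we write $P$ for the
projection.

\begin{theorem}\label{thm:main}
Let $(G,H)$ be one of the pairs
\[
(\GSpin(V),\GSpin(W)),\qquad(\GPin(V),\GPin(W)).
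\]
Then $\dim_\C\Hom_H(\pi,\,\tau)\leq 1$ whenever $\pi\in\Irr(G)$ and
$\tau\in\Irr(H)$.
\end{theorem}

In characteristic zero this is \cite[Theorem 1.1]{ET}.

Here is the idea of the proof. As in \cite{AGRS} and \cite{ET}, the theorem for
$\GSpin$ is reduced to the vanishing of certain equivariant distributions on
$\GSpin(V)\times V$. Waldspurger proved the corresponding vanishing on
$\SO(V)\times V$. The difficulty is that $P$ has in general no section
compatible with conjugation, since $g$ can be conjugate to $-g$. Emory and
Takeda overcome it by descending to each semisimple element $g$. They compute
its centralizer, and they show case by case that $g$ is conjugate to its image
under a certain involution.

We observe that it is enough to descend to a subspace, namely the generalized
$(-1)$-eigenspace $V_1$ of $P(g)$. Let $\zeta$ be the product of an orthogonal
basis of $V_1$, and let $t$ denote the scalar part in the Clifford algebra.
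Then $t(\zeta g)\neq 0$, and once $V_1$ is fixed, the map
\[
g\longmapsto\big(t(\zeta g),\,P(g)\big)
\]
is an equivariant trivialization of $P$ (Proposition \ref{prop:splitting}).
Waldspurger's theorem for $V_1$ and $V_1^\perp$ then gives the vanishing. The
theorem for $\GPin$ follows from that for $\GSpin$ by restricting to subgroups
of index two.

The one deep result we quote is thus Waldspurger's (Mezer's in odd
characteristic). It concerns only special orthogonal groups, and it is one of
the four cases of the result quoted in \cite[Proposition 5.3]{ET}. We use
nothing proved in \cite{ET}. Our deduction needs no Jordan decomposition, no
description of centralizers, no conjugacy theorem, and no regularity theorem
for characters.

The proof in \cite{ET} also requires an explicit description of the
contragredient \cite[Theorem 1.2]{ET}. We do not need it, but we recover it at
little cost. Let $\omega_\pi$ be the character by which $F^\times$ acts in
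$\pi$, and put $\sign_\pi=\omega_\pi\circ\det\circ P$. Twists by characters of
$F^\times$ are taken through the Clifford norm, and
$\pi^\delta(g)=\pi(\delta g\delta^{-1})$.

\begin{theorem}\label{thm:dual}
Write $n=2k$ or $n=2k-1$. If $\pi\in\Irr(\GPin(V))$, then
\[
\pi^\vee\simeq
\begin{cases}
\omega_\pi^{-1}\otimes\pi&\text{for $n$ even},\\
\sign_\pi^k\omega_\pi^{-1}\otimes\pi&\text{for $n$ odd}.
\end{cases}
\]
If $\pi\in\Irr(\GSpin(V))$ and $\delta\in\GPin(V)\smallsetminus\GSpin(V)$, then
\[
\pi^\vee\simeq
\begin{cases}
\omega_\pi^{-1}\otimes\pi^\delta&\text{for $n\equiv 2\pmod 4$},\\
\omega_\pi^{-1}\otimes\pi&\text{otherwise}.
\end{cases}
\]
\end{theorem}

Several ingredients are borrowed. The reduction in Section \ref{sec:GK} is that
of \cite{AGRS} and \cite{Wal12}, with the involution of \cite[Section 9]{ET}.
Reading off contragredients from the symmetry of invariant distributions is an
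argument of Sun and Zhu (\cite{SZ}, \cite[Appendix B]{Sun}), which was applied
to Archimedean $\GSpin$ groups in \cite{EKM}. Descent to a generalized
eigenspace, in place of a semisimple element, is used for classical groups in
\cite[Section 4]{Mezer}. The relation between $t(g)$ and $\det(1+P(g))$ is
classical; see \cite[Section 7]{KM} for complex Spin groups. What we add is the
use of $t(\zeta g)$ to transfer the problem to special orthogonal groups.

The paper is arranged as follows. Section \ref{sec:groups} recalls the groups
and proves the lemma on the scalar part. Section \ref{sec:tilde} constructs the
trivialization and states the vanishing theorem. Section \ref{sec:GK} reduces
Theorem \ref{thm:main} for $\GSpin$ to the vanishing theorem, which is proved
in Section \ref{sec:descent}. Section \ref{sec:GPin} treats $\GPin$, and
Section \ref{sec:dual} proves Theorem \ref{thm:dual}.

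\medskip
\begin{center}Notation and Terminology\end{center}

An lctd space or group is Hausdorff, locally compact, totally disconnected and
second countable. The set of classes of irreducible admissible representations
of an lctd group $G$ is $\Irr(G)$. An involution of a group is a continuous
\emph{anti}-automorphism whose square is the identity.

For an lctd space $X$, let $\Scal(X)$ be the space of locally constant
compactly supported functions and $\Scal'(X)$ its dual. Distributions on a
closed subset of $X$ are regarded as distributions on $X$. If $G$ acts on $X$
and $\chi$ is a character of $G$, then $\Scal'(X)^{G,\chi}$ is the space of
distributions transforming by $\chi$. When $\chi$ has order two, this space is
zero if and only if every $\ker\chi$-invariant distribution $T$ is
$G$-invariant, as one sees by considering $T-\gamma T$ with $\chi(\gamma)=-1$.

We put $k(V)=\lceil\frac12\dim V\rceil$, write $V=W\oplus Fe$ with $e\perp W$,
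and denote by $r_u$ the reflection along an anisotropic vector $u$.

\section{The Clifford groups and the scalar part}\label{sec:groups}

\subsection{The groups $\GPin(V)$ and $\GSpin(V)$}
We recall some standard facts; see \cite[Chapter 9]{Sch85} or
\cite[Sections 2--3]{Shimura}. The Clifford algebra $C(V)=C^+(V)\oplus C^-(V)$
is generated by $V$ with the relations $v^2=q(v)$. Thus $vw+wv\in F$ for
$v,w\in V$, and orthogonal vectors anticommute. The map $v\mapsto -v$ extends
to an automorphism $\alpha$ and to an anti-automorphism $x\mapsto\bar x$ of
$C(V)$. One sets
\[
\GPin(V)=\{g\in C(V)^\times\st\alpha(g)Vg^{-1}=V\},\qquad
\GSpin(V)=\GPin(V)\cap C^+(V),
\]
and $P(g)v=\alpha(g)vg^{-1}$. These are unimodular lctd groups. The
homomorphism $P:\GPin(V)\to\OO(V)$ is continuous and surjective, hence open.
Its kernel is $F^\times$, and $P(u)=r_u$ for anisotropic $u\in V$. So
$\GPin(V)$ is generated by $F^\times$ and the anisotropic vectors, and
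\[
\GSpin(V)=P^{-1}(\SO(V)),\qquad\GSpin(W)=P^{-1}(\SO(W)).
\]
The Clifford norm is the homomorphism $N(g)=g\bar g\in F^\times$.

If $U\subseteq V$ is a nondegenerate subspace, we choose an orthogonal basis
$u_1,\dots,u_d$ of $U$ and put $\zeta_U=u_1\cdots u_d$. For $u\in U$ and
$v\in U^\perp$, anticommutation gives
\begin{equation}\label{eq:zeta}
\zeta_Uu=(-1)^{d-1}u\zeta_U,\qquad\zeta_Uv=(-1)^dv\zeta_U,\qquad
\overline{\zeta_U}=(-1)^{d(d+1)/2}\zeta_U.
\end{equation}

\subsection{Scalar part}
For $x\in C(V)$, let $t(x)$ be $2^{-n}$ times the trace of left multiplication
by $x$ on $C(V)$. Then $t(xy)=t(yx)$. If $e_1,\dots,e_n$ is any orthogonal
basis of $V$, the monomials $e_{i_1}\cdots e_{i_r}$ with $i_1<\dots<i_r$ form a
basis of $C(V)$, and multiplication by a monomial other than $1$ has zero
diagonal in this basis. Hence $t(x)$ is the coefficient of $1$ in $x$. In
particular $t$ vanishes on $C^-(V)$, and $t(\bar x)=t(x)$.

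\begin{lemma}\label{lem:scalar}
Let $g\in\GSpin(V)$ and $h=P(g)$. If $1+h$ is invertible, then $t(g)\neq 0$.
\end{lemma}
\begin{proof}
Suppose $t(g)=0$. We show by induction on $m$ that $t(gy)=0$ for every product
$y$ of $m$ vectors. For $m=0$ this is the assumption, and for odd $m$ it holds
because $gy\in C^-(V)$. Let $m\geq 2$ be even, let $v\in V$, and let $x$ be a
product of $m-1$ vectors. Since $m-1$ is odd, $x(hv)+(hv)x$ is a linear
combination of products of $m-2$ vectors. Using $gv=(hv)g$ and then the
induction hypothesis, we find
\[
t(gvx)=t\big((hv)gx\big)=t\big(gx(hv)\big)=-t\big(g(hv)x\big).
\]
So $t\big(g(v+hv)x\big)=0$. As $1+h$ is surjective, the induction is complete.
It follows that $t$ vanishes on $gC(V)=C(V)$, which contradicts $t(1)=1$.
\end{proof}

\section{The group $\SOt(V)$}\label{sec:tilde}

\subsection{Actions}
Following \cite{Wal12}, let
\[
\SOt(V)=\{(a,\epsilon)\in\OO(V)\times\{\pm1\}\st\det a=\epsilon^{k(V)}\},
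\qquad\chi(a,\epsilon)=\epsilon.
\]
The character $\chi$ is nontrivial, even for the zero space, and its kernel is
$\SO(V)$. The group $\SOt(V)$ acts on $\SO(V)$ and on $V$ by
\[
(a,\epsilon)\cdot h=ah^\epsilon a^{-1},\qquad(a,\epsilon)\cdot v=\epsilon av.
\]

Each $a\in\OO(V)$ extends to an automorphism of $C(V)$. If $a=P(g)$, this
automorphism is conjugation by $g$ on $C^+(V)$. We let $\SOt(V)$ act on $C(V)$
by
\[
(a,1)\cdot x=a(x),\qquad(a,-1)\cdot x=a(\bar x).
\]
This action is by automorphisms and anti-automorphisms. It extends the action
on $V$ and preserves $t$ and $\GSpin(V)$. Applying $(a,\epsilon)$ to the
identity $gv=(P(g)v)g$ shows that $P:\GSpin(V)\to\SO(V)$ is equivariant.

\subsection{An equivariant trivialization}
Let $V=V_1\oplus V_2$ be an orthogonal decomposition with $\dim V_1$ even;
either summand may be zero. Then $k(V)=k(V_1)+k(V_2)$, so
\begin{equation}\label{eq:Gamma}
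\Gamma=\{(a_1\oplus a_2,\epsilon)\st(a_i,\epsilon)\in\SOt(V_i)\text{ for }i=1,2\}
\end{equation}
is a subgroup of $\SOt(V)$, and $\chi$ is nontrivial on it. It preserves the
set
\[
\Omega=\{(h_1,h_2)\in\SO(V_1)\times\SO(V_2)\st
\text{$1-h_1$ and $1+h_2$ are invertible}\}\subseteq\SO(V).
\]

\begin{prop}\label{prop:splitting}
Put $\zeta=\zeta_{V_1}$. The map
\[
P^{-1}(\Omega)\longrightarrow F^\times\times\Omega,\qquad
g\mapsto\big(t(\zeta g),\,P(g)\big),
\]
is a $\Gamma$-equivariant homeomorphism, where $\Gamma$ acts trivially on
$F^\times$.
\end{prop}
\begin{proof}
By \eqref{eq:zeta} we have $\zeta\in\GSpin(V)$ and $P(\zeta)=(-1,1)$. If
$P(g)=(h_1,h_2)\in\Omega$, then $P(\zeta g)=(-h_1,h_2)$, so $t(\zeta g)\neq0$
by Lemma \ref{lem:scalar}. The continuous map $g\mapsto t(\zeta g)^{-1}g$ is
constant on the fibers of the open map $P$, so it defines a continuous section
$s$ of $P$ over $\Omega$. Then $(z,h)\mapsto zs(h)$ is a continuous inverse of
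our map.

Let $\gamma=(a_1\oplus a_2,\epsilon)\in\Gamma$. By \eqref{eq:zeta}, a
reflection $r_u$ with $u\in V_1$ sends $\zeta$ to $u\zeta u^{-1}=-\zeta$, and
$\bar\zeta=(-1)^{k(V_1)}\zeta$. As reflections generate $\OO(V_1)$, we get
\[
\gamma\cdot\zeta=\det(a_1)\,\epsilon^{k(V_1)}\zeta=\zeta.
\]
Therefore $\zeta(\gamma\cdot g)$ equals $\gamma\cdot(\zeta g)$ if $\epsilon=1$
and $\gamma\cdot(g\zeta)$ if $\epsilon=-1$. In both cases its scalar part is
$t(\zeta g)$.
\end{proof}

\subsection{Vanishing theorems}
We quote the following result on special orthogonal groups.

\begin{prop}[Waldspurger, Mezer]\label{prop:Wal}
For every nondegenerate quadratic space $U$ over $F$,
\[
\Scal'(\SO(U)\times U)^{\SOt(U),\chi}=0.
\]
\end{prop}

In characteristic zero this is the assertion from which Th\'eor\`eme $1'$ is
deduced in \cite{Wal12}, and its proof occupies the rest of that paper. In odd
characteristic it is \cite[Theorem 3.1]{Mezer}. For $U=0$ it is trivial. Our
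main technical result is its analogue for $\GSpin$.

\begin{theorem}\label{thm:vanishing}
We have $\Scal'(\GSpin(V)\times V)^{\SOt(V),\chi}=0$.
\end{theorem}

\section{From distributions to multiplicity one}\label{sec:GK}

In this section we assume Theorem \ref{thm:vanishing} and deduce Theorem
\ref{thm:main} for $G=\GSpin(V)$ and $H=\GSpin(W)$. If $n=1$, then $C(V)$ is
commutative and Theorem \ref{thm:main} is trivial for both pairs. So let
$n\geq2$.

\subsection{The involution $\sigma$}
We need the following standard tool \cite[Section 1.5]{Ber}.

\begin{lemma}[Frobenius descent]\label{lem:Frob}
Let a unimodular lctd group $L$ act on lctd spaces $X$ and $Y$, transitively on
$Y$. Let $\phi:X\to Y$ be continuous and equivariant, and let $y\in Y$ have
unimodular stabilizer $L_y$. Then
$\Scal'(X)^{L,\chi}\simeq\Scal'(\phi^{-1}(y))^{L_y,\chi}$ for every character
$\chi$ of $L$.
\end{lemma}

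Fix an anisotropic $u\in W$ and put
\begin{equation}\label{eq:sigma}
\sigma=(r_u^{k(V)-1}r_e,\,-1)\in\SOt(V).
\end{equation}
This element has order two, fixes $e$ and preserves $W$. So it acts on $G$ as
an involution preserving $H$, and the stabilizer of $e$ is the unimodular group
$\SOt(V)_e=\SO(W)\rtimes\{1,\sigma\}$.

\begin{prop}\label{prop:symmetric}
A distribution on $G$ that is invariant under conjugation by $H$ is fixed by
$\sigma$.
\end{prop}
\begin{proof}
The set $Y=\{v\in V\st q(v)=q(e)\}$ is closed and $\SOt(V)$-stable. By Witt's
theorem $\OO(V)$ is transitive on $Y$, and so is $\SO(V)$ because $r_u$ fixes
$e$. Frobenius descent for the projection $G\times Y\to Y$ gives
\[
\Scal'(G)^{\SOt(V)_e,\chi}\simeq\Scal'(G\times Y)^{\SOt(V),\chi}
\subseteq\Scal'(G\times V)^{\SOt(V),\chi}=0.
\]
This is the assertion, since the action of $\SO(W)$ on $G$ is conjugation by
$H$.
\end{proof}

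\begin{cor}\label{cor:dual}
Let $L$ be a closed unimodular subgroup of $G$ with $H\subseteq L$ and
$\sigma(L)=L$. Put $\theta(g)=\sigma(g)^{-1}$. Then
$\rho^\vee\simeq\rho\circ\theta$ for all $\rho\in\Irr(L)$.
\end{cor}
\begin{proof}
The distribution character $\Theta_\rho$, regarded as a distribution on $G$, is
invariant under conjugation by $H$, hence fixed by $\sigma$. Its images under
$\theta$ and under $g\mapsto g^{-1}$ therefore agree. Both maps preserve the
Haar measure of $L$, so these images are the characters of $\rho\circ\theta$
and $\rho^\vee$. Irreducible admissible representations with the same
distribution character are equivalent \cite[Section 2]{BZ76}.
\end{proof}

\subsection{The Gelfand--Kazhdan criterion}
We use the criterion in the form of \cite[Corollary 1.1]{AGRS}.

\begin{lemma}\label{lem:GK}
Let $H$ be a closed unimodular subgroup of a unimodular lctd group $G$. Suppose
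that some involution of $G$ preserves $H$ and fixes all distributions on $G$
that are invariant under conjugation by $H$. Then, for $\pi\in\Irr(G)$ and
$\tau\in\Irr(H)$,
\[
\dim_\C\Hom_H(\pi,\,\tau)\cdot\dim_\C\Hom_H(\pi^\vee,\,\tau^\vee)\leq1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\GSpin$]
Lemma \ref{lem:GK} applies by Proposition \ref{prop:symmetric}. Its two factors
are equal, because Corollary \ref{cor:dual} for $L=G$ and $L=H$ gives
\[
\Hom_H(\pi^\vee,\,\tau^\vee)\simeq\Hom_H(\pi\circ\theta,\,\tau\circ\theta)
=\Hom_H(\pi,\,\tau).\qedhere
\]
\end{proof}

\section{Reduction to special orthogonal groups}\label{sec:descent}

We now prove Theorem \ref{thm:vanishing}.

\subsection{Fixing the characteristic polynomial}
Our second standard tool is \cite[Section 1.4]{Ber}.

\begin{lemma}[Bernstein's localization principle]
Let $\phi:X\to Y$ be a continuous map of lctd spaces, and let an lctd group $L$
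with a character $\chi$ act on $X$, preserving each fiber. If
$\Scal'(\phi^{-1}(y))^{L,\chi}=0$ for every $y\in Y$, then
$\Scal'(X)^{L,\chi}=0$.
\end{lemma}

The inverse of an isometry is its adjoint, so $\SOt(V)$ preserves the
characteristic polynomial of $P(g)$. Let $G_f$ be the set of $g\in\GSpin(V)$
for which this polynomial is $f$. By the localization principle, it suffices to
prove
\begin{equation}\label{eq:fiber}
\Scal'(G_f\times V)^{\SOt(V),\chi}=0
\end{equation}
whenever $G_f$ is nonempty. Fix such an $f$, and write
$f(\lambda)=(\lambda+1)^df_2(\lambda)$ with $f_2(-1)\neq0$.

\subsection{Fixing the generalized $(-1)$-eigenspace}
For $g\in G_f$ and $h=P(g)$, put
\[
U(g)=\ker(1+h)^d.
\]
This is the generalized $(-1)$-eigenspace of $h$, and also of $h^{-1}$; it has
dimension $d$. The adjoint of $(1+h)^d$ is $(1+h)^dh^{-d}$, so $U(g)^\perp$ is
the image of $(1+h)^d$, which is a complement of $U(g)$. Thus $U(g)$ is
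nondegenerate. Let $h_1$ and $h_2$ be the restrictions of $h$ to $U(g)$ and
$U(g)^\perp$. From
\[
0\neq\det(1+h_2)=\det(1+h_2^{-1})=\det(h_2)^{-1}\det(1+h_2)
\]
we get $\det h_2=1$. Hence $(-1)^d=\det h_1=1$, and $d$ is even.

Let $\Lambda$ be the open subset of the Grassmannian formed by the
nondegenerate $d$-dimensional subspaces of $V$. The map
\[
\phi:G_f\times V\longrightarrow\Lambda,\qquad(g,v)\mapsto U(g),
\]
is $\SOt(V)$-equivariant, and it is continuous because $(1+P(g))^d$ has
constant rank on $G_f$.

The $\SO(V)$-orbits in $\Lambda$, and hence the $\SOt(V)$-orbits, are open.
Indeed, all subspaces near a given $U\in\Lambda$ are isometric to $U$, by the
Gram--Schmidt process and the openness of $F^{\times2}$ in $F^\times$. By
Witt's theorem they lie in the $\OO(V)$-orbit of $U$, which is also its
$\SO(V)$-orbit because some reflection preserves $U$.

So $G_f\times V$ is the disjoint union of the preimages of the
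$\SOt(V)$-orbits, which are open, and we can treat these one at a time. Let
$V_1\in\Lambda$ and $V_2=V_1^\perp$. The stabilizer of $V_1$ is open in
$\OO(V_1)\times\OO(V_2)\times\{\pm1\}$, hence unimodular, and it contains the
group $\Gamma$ of \eqref{eq:Gamma}. By Frobenius descent, \eqref{eq:fiber} will
follow if we show, for each $V_1$, that
\begin{equation}\label{eq:last}
\Scal'(\phi^{-1}(V_1))^{\Gamma,\chi}=0.
\end{equation}

\subsection{End of proof}
By the above, $\phi^{-1}(V_1)=P^{-1}(Z)\times V$, where $Z$ is the set of
$(h_1,h_2)\in\SO(V_1)\times\SO(V_2)$ with characteristic polynomials
$(\lambda+1)^d$ and $f_2$. The set $Z$ is closed in $\SO(V_1)\times\SO(V_2)$,
stable under $\Gamma$, and contained in $\Omega$. Proposition
\ref{prop:splitting} therefore identifies $\phi^{-1}(V_1)$,
$\Gamma$-equivariantly, with the closed subset $F^\times\times Z\times V$ of
\[
X=F^\times\times X_1\times X_2,\qquad X_i=\SO(V_i)\times V_i.
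\]

Let $T\in\Scal'(X)^{\Gamma,\chi}$. For $\varphi_0\in\Scal(F^\times)$ and
$\varphi_2\in\Scal(X_2)$, the distribution
$\varphi_1\mapsto T(\varphi_0\otimes\varphi_1\otimes\varphi_2)$ on $X_1$ is
$\SO(V_1)$-invariant, hence $\SOt(V_1)$-invariant by Proposition
\ref{prop:Wal}. Pure tensors span $\Scal(X)$, so $T$ is invariant under
$\SOt(V_1)$ acting on the factor $X_1$. In the same way it is invariant under
$\SOt(V_2)$ acting on $X_2$. Thus $T$ is $\Gamma$-invariant. Since $\chi$ is
nontrivial on $\Gamma$, we conclude that $T=0$. This proves \eqref{eq:last},
and with it Theorem \ref{thm:vanishing}.\qed

\section{GPin case}\label{sec:GPin}

We deduce Theorem \ref{thm:main} for $\GPin$ from the case of $\GSpin$. As
before we may assume $n\geq2$. Let $\pi\in\Irr(\GPin(V))$ and
$\tau\in\Irr(\GPin(W))$. By Clifford theory, their restrictions to the open
subgroups $\GSpin(V)$ and $\GSpin(W)$ of index two are finite direct sums of
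irreducible admissible representations. Let $U$ be whichever of $V$ and $W$ has
odd dimension. By \eqref{eq:zeta}, $\zeta_U$ is central in $\GPin(U)$, and it
lies outside $\GSpin(U)$. By Schur's lemma, every member of $\Irr(\GPin(U))$
thus remains irreducible on $\GSpin(U)$.

Assume $n$ is odd, so that $\pi|_{\GSpin(V)}$ is irreducible. Let $\tau_0$ be
an irreducible quotient of $\tau|_{\GSpin(W)}$. A nonzero $\GPin(W)$-map
$\pi\to\tau$ is surjective, so composition with $\tau\to\tau_0$ is an injection
\[
\Hom_{\GPin(W)}(\pi,\,\tau)\hookrightarrow\Hom_{\GSpin(W)}(\pi,\,\tau_0).
\]

Assume $n$ is even, so that $\tau|_{\GSpin(W)}$ is irreducible. Let $\pi_0$ be
an irreducible subrepresentation of $\pi|_{\GSpin(V)}$. Then
$\pi=\pi_0+\pi(\zeta_W)\pi_0$ with $\zeta_W\in\GPin(W)$, so restriction to
$\pi_0$ is an injection
\[
\Hom_{\GPin(W)}(\pi,\,\tau)\hookrightarrow\Hom_{\GSpin(W)}(\pi_0,\,\tau).
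\]

In each case the target has dimension at most one. This completes the proof of
Theorem \ref{thm:main}.\qed

\section{Contragredients}\label{sec:dual}

Finally we prove Theorem \ref{thm:dual}, by applying Corollary \ref{cor:dual}
one dimension higher. Let $V'=V\oplus Fe'$ be an orthogonal sum with
$q(e')=-1$. Since $(ve')(we')=vw$ for $v,w\in V$, the map $v\mapsto ve'$
extends to an embedding of algebras $C(V)\to C^+(V')$ which is the identity on
$C^+(V)$. Fix an anisotropic $u\in V$. The embedding identifies $\GPin(V)$ with
the closed subgroup $\GSpin(V)\cup\GSpin(V)ue'$ of $\GSpin(V')$.

Put $m=k(V')-1=\lfloor n/2\rfloor$. The involution \eqref{eq:sigma} for the
pair $V\subseteq V'$ is $\sigma=(r_u^mr_{e'},-1)$, and
\[
\sigma(ve')=e'(-r_u^mv)=(r_u^mv)e'.
\]
So $\sigma$ induces the anti-automorphism of $C(V)$ that sends $v$ to
$r_u^mv=(-1)^{m+1}u^m\bar vu^{-m}$. It preserves $\GPin(V)$, and since
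$\bar g^{-1}=N(g)^{-1}g$ we have
\[
\theta(g)=(\det P(g))^{m+1}N(g)^{-1}\,u^mgu^{-m}\qquad(g\in\GPin(V)).
\]
For $L=\GPin(V)$ or $\GSpin(V)$ and $\pi\in\Irr(L)$, Corollary \ref{cor:dual}
now gives
\[
\pi^\vee\simeq\sign_\pi^{m+1}\omega_\pi^{-1}\otimes\pi^{u^m}.
\]

Let $L=\GPin(V)$, so that $\pi^{u^m}\simeq\pi$. If $n=2k-1$, then $m+1=k$. If
$n$ is even, then $\zeta_Vg\zeta_V^{-1}=\det(P(g))g$ by \eqref{eq:zeta}, whence
$\sign_\pi\otimes\,\pi\simeq\pi$. This proves the first formula.

Let $L=\GSpin(V)$, so that $\sign_\pi$ is trivial. If $n=2k$, then $u^m=u^k$
lies in $L$ exactly when $k$ is even. If $n$ is odd, then conjugation by $u$
agrees with conjugation by $u\zeta_V\in L$. This proves the second formula.\qed

\end{document}
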